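\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rd}{\mathtt{rd}}
\newcommand{\wrt}{\mathtt{wr}}
\newcommand{\arw}{\mathtt{arw}}
\newcommand{\nop}{\mathtt{skip}}
\newcommand{\mf}{\mathtt{mf}}
\newcommand{\up}{\mathtt{up}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Vars}{\mathsf{Vars}}
\newcommand{\Post}{\operatorname{Post}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\ids}{\mathcal{I}}
\newcommand{\exptime}{\textsc{ExpTime}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}

\title{TSO Games -- A short proof of the classification\\
of safety games under total store order}
\author{Claude}
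\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spengler and Sil classified sixteen kinds of turn-based safety games on programs
under Total Store Order (TSO), which differ in when each player may move buffered
writes to the memory. Nine are \exptime-complete and seven are undecidable. We
give a short, self-contained proof of the whole classification. All seven
undecidable cases follow from one two-process program and one strategy, which
serves whichever player ought to win.
\end{abstract}

\section{Introduction}

Processors save time by not waiting for their writes to reach the memory, and
programs running on them therefore need not be sequentially consistent
\cite{Lam79}. Total Store Order (TSO), the model of x86 machines \cite{SSO10},
describes this by placing an unbounded FIFO buffer behind each process. A write
first enters the buffer. Other processes can see it only after a later step,
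called an \emph{update}, has moved it to the memory.

Although the buffers make the state space infinite, reachability of a control
state is decidable under TSO \cite{ABBM10,AABN18}. Informally, a program cannot
use a buffer as a reliable queue, because a value in the memory may be
overwritten before the process that needs it has read it.

Spengler and Sil \cite{SS25} studied what happens when two opponents, A and B,
execute the instructions of a program in turn. Player B wants some process to
reach a final state, and player A wants to prevent this. Each player may be
allowed to update \emph{before} her instruction, \emph{after} it, \emph{always}
(at both times), or \emph{never}. The sixteen variants form four groups, shown in
Table~\ref{tab:groups}.
\begin{itemize}
\item Group I: one player can update after her turn, and the other can update
  before her turn (seven variants).
\item Group II: both players update only before their turns.
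\item Group III: exactly one player can update, or both update only after their
  turns (seven variants).
\item Group IV: neither player can update.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
 & A always & A before & A after & A never\\
\midrule
B always & I   & I   & I   & III\\
B before & I   & II  & I   & III\\
B after  & I   & I   & III & III\\
B never  & III & III & III & IV\\
\bottomrule
\end{tabular}
\caption{The group of each variant.}
\label{tab:groups}
\end{table}

\begin{thm}[Spengler and Sil]\label{thm:main}
The safety problem is \exptime-complete for every variant in groups I, II and IV.
It is undecidable for every variant in group III.
\end{thm}

We reprove this theorem without using any result of \cite{SS25}. Most of the
original proof concerns group III. It simulates perfect channel systems by three
different constructions, modifies one of them for a further variant, and verifies
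each construction in two directions. The constructions dictate which player
executes which instruction, so the verification has to follow the turns and the
possible deviations state by state.

Our reduction does not assign instructions to players. It rests on the fact that
\emph{each player makes every second move, and can therefore keep a short process
in step with a long one, whatever her opponent does}. A writer process needs three
instructions per round, and a reader process begins each round with eight skips.
Either player alone can make the writer finish in time. The simulated machine is
deterministic, so the same strategy wins for B if the machine halts and for A if
it does not. The variant affects only the targets of the reader's error
transitions.

The other parts also become shorter. One pruning lemma replaces the strategy
translations for groups I and II, and the lower bound is proved directly for all
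variants.

\smallskip\noindent
\textbf{Related Works.}
The closest work is \cite{SS25}, which contains the only earlier proof that we
know. Spengler \cite{Spe24} later adapted its reduction to games with a process
player, an update player and fairness conditions.

Several of our ingredients are borrowed. Keeping a queue in a store buffer, with
a second process returning the messages, goes back to Atig, Bouajjani, Burckhardt
and Musuvathi \cite{ABBM10}. From \cite{SS25} we take the ideas of exposing
surplus updates on a second variable and punishing them by a read, of emptying
the buffers in groups I and II, of forgetting old messages in group IV, and of
storing a Turing machine tape in variables. The parity tag on our requests is the
alternating bit of \cite{BSW69}. Our contribution is the pacing argument and the
uniform reduction that it allows.

\section{Preliminaries}

\subsection{Alternating Turing Machines}

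The states of an alternating Turing machine are existential or universal. A
transition $\tuple{q,a,q',b,D}$ applies in state $q$ on letter $a$. It writes
$b$, moves the head by $D\in\{-1,0,1\}$ and enters $q'$. By adding looping
accepting and rejecting states, we may assume that every pair $(q,a)$ has a
transition and that there is one accepting state $q_F$, which is universal. A
word is accepted if the choices at existential states can force a visit to $q_F$
against all choices at universal states.

Alternating polynomial space equals \exptime\ \cite{CKS81}. Hence there is such a
machine with an \exptime-hard language that uses only the cells $1,\dots,p(|w|)$
on input $w$, for a polynomial $p$.

\subsection{Queue Machines}

A \emph{queue machine} has a finite set $S$ of states containing $s_0$ and $s_F$,
a finite alphabet $M$, initial letters $z_0,z_1\in M$, and a function
$\delta\colon S\times M\to S\times M\times M$. Each step removes one letter from
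a queue and appends two. Formally, the run is given by
\[
  (s_{n+1},z_{2n+2},z_{2n+3}) := \delta(s_n,z_n)\qquad(n\ge 0).
\]
The machine \emph{halts} if $s_n=s_F$ for some $n$. That a queue can simulate a
tape is classical (see \cite{BL}); we include the argument for this normal form.

\begin{lem}\label{lem:queue}
It is undecidable whether a queue machine halts.
\end{lem}
\begin{proof}
Run a deterministic Turing machine on the blank tape. Let $v_t$ list the cells
$-t,\dots,t$ after $t$ steps, with the control state attached to the scanned
cell. The new letter of a cell is determined by the old letters of that cell and
its two neighbours. A finite control that remembers the last two letters removed
can thus turn the queue content $v_t$ into $v_{t+1}$. On removing cell $j$, it
appends the new cell $j-1$, preceded by a marker $\#$ if $j$ is the first cell.
On removing $\#$, it appends the new cells $t$ and $t+1$ and starts over. It
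enters $s_F$ when it removes a letter that carries the halting state.

Each step appends one or two letters. Pad these words, and $v_0$, to length two
with a dummy letter $\circ$, and set $\delta(s,\circ):=(s,\circ,\circ)$. Dummies
only delay the simulation, so the queue machine halts exactly if the Turing
machine does.
\end{proof}

\section{Concurrent Programs}

We use the model of \cite{SS25}.

\subsection{Syntax}

Fix finite sets $\Vars$ of variables and $\Dom$ of values. A \emph{program} is a
finite family of processes, indexed by $\ids$. Process $\iota$ has a finite set
$Q^\iota$ of local states and transitions between them. Each transition carries
one of the instructions $\rd(x,d)$, $\wrt(x,d)$, $\arw(x,d,d')$, $\mf$ and
$\nop$, where $x\in\Vars$ and $d,d'\in\Dom$.

\subsection{TSO Semantics}

A \emph{configuration} gives each process a local state and a buffer, and each
variable a value in the memory. A buffer is a finite sequence of \emph{messages}
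$\tuple{x,d}$. A process can take a transition from its local state as follows.
\begin{itemize}
\item The write $\wrt(x,d)$ appends $\tuple{x,d}$ to its buffer.
\item The read $\rd(x,d)$ requires that its newest buffered message on $x$ has
  value $d$ or, if there is none, that $x$ has value $d$ in the memory.
\item The atomic read-write $\arw(x,d,d')$ requires that its buffer is empty and
  that $x$ has value $d$ in the memory. It changes that value to $d'$.
\item The fence $\mf$ requires that its buffer is empty, and $\nop$ is always
  enabled.
\end{itemize}
An \emph{update} removes the oldest message $\tuple{x,d}$ of some buffer and sets
$x$ to $d$ in the memory. We write $c\step{\up^*}c'$ if zero or more updates lead
from $c$ to $c'$, and $|c|$ for the total number of messages in the buffers
of~$c$.

\section{Games}

\subsection{Definitions}

A \emph{game} is a directed graph whose vertices, called configurations, are
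partitioned into sets $C_A$ and $C_B$, together with a set $C_F\subseteq C_A$ of
final configurations. Edges, called moves, lead from one part to the other. The
set $\Post(c)$ of successors of each $c$ is finite and nonempty. The owner of the
current configuration picks the next one. Player B wins if the resulting infinite
play visits $C_F$, and player A wins otherwise. The \emph{safety problem} asks
whether A has a winning strategy from a given configuration.

Put $W_0:=C_F$ and
\[
  W_{k+1}:=C_F\cup\{c\in C_B\mid \Post(c)\cap W_k\ne\emptyset\}
              \cup\{c\in C_A\mid \Post(c)\subseteq W_k\}.
\]
This is the usual attractor construction \cite{GTW02}. From $\bigcup_kW_k$,
player B wins by decreasing $k$. From any other configuration, player A wins by
staying outside this union, which she can do because each $\Post(c)$ is finite.
In particular, a finite game can be solved in time polynomial in its size.

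\begin{lem}[Pruning]\label{lem:prune}
Let $\game'$ arise from $\game$ by deleting moves. Suppose that for every deleted
move $c\to d$ there is a remaining move $c\to d'$ such that
$\Post(d')\subseteq\Post(d)$ in $\game$, and $d'$ is final exactly if $d$ is.
Then every configuration has the same winner in $\game$ and $\game'$.
\end{lem}
\begin{proof}
Consider the sets $W_k$ of $\game$. If $c\in C_B$, then $d,d'\in C_A$, and
$d\in W_k$ implies $d'\in W_k$. If $c\in C_A$, then $d,d'\in C_B$, and
$d'\in W_k$ implies $d\in W_k$. In both cases the move $c\to d$ can be ignored
when testing whether $c\in W_{k+1}$. By induction on $k$, the two games have the
same sets $W_k$.
\end{proof}

\subsection{TSO Games}

Fix one of the sixteen variants. An instance consists of a program, a set of
final local states and an initial configuration $c_0$, whose buffers need not be
empty. A configuration of the game is a TSO configuration together with the
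player whose turn it is. In a move, that player
\begin{enumerate}
\item performs any number of updates, if she can update before her turn;
\item executes exactly one enabled transition, in a process of her choice;
\item performs any number of updates, if she can update after her turn.
\end{enumerate}
The turn then passes to her opponent. A configuration is final if it is A's turn
and some process is in a final local state. As in \cite{SS25}, instances are
required to be free of deadlocks. We say that a player \emph{can update} if her
mode is not \emph{never}.

Two observations will be used for groups I and II.
\begin{itemize}
\item[(O1)] Suppose that $d$ and $d'$ belong to a player who can update before
  her turn, and that $d\step{\up^*}d'$. Then $\Post(d')\subseteq\Post(d)$, since
  she can begin her move with these updates. Also, $d$ and $d'$ have the same
  local states, so both or neither are final.
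\item[(O2)] At most
  $2\prod_\iota|Q^\iota|\cdot|\Dom|^{|\Vars|}\cdot(|\ids||\Vars||\Dom|+1)^N$
  configurations satisfy $|c|\le N$. For $N\le|c_0|+1$ this is exponential in the
  size of the instance. Their moves can be listed in exponential time, as they
  pass only through configurations with at most $N+1$ messages.
\end{itemize}

\begin{lem}\label{lem:hard}
The safety problem is \exptime-hard in every variant.
\end{lem}
\begin{proof}
Take the alternating machine of Section~2.1 and an input $w$. Use one variable
$x_j$ for each cell $j$, with the tape alphabet as domain, and a single process.
For every cell $j$ and transition $\tuple{q,a,q',b,D}$, the process has a path
\[
  (q,j)\step{\rd(x_j,a)}\bullet\step{\wrt(x_j,b)}(q',j+D).
\]
Here and below, each $\bullet$ is a fresh state. If exactly one of $q$ and $q'$
is existential, insert a $\nop$ at the end of the path. If $j+D$ is out of range,
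which never happens in a computation on $w$, use $j$ instead. The final states
are the $(q_F,j)$. There are no deadlocks, since every pair $(q,a)$ has a
transition.

Start in the initial state of the machine at cell $1$, with the initial tape in
the memory and an empty buffer. Give B the first turn exactly if that state is
existential. By the parity of the paths, it is B's turn at $(q,j)$ exactly if $q$
is existential. A lone process reads the value it last wrote, or else the initial
value, regardless of updates. So B wins exactly if $w$ is accepted. The lemma
follows because \exptime\ is closed under complement.
\end{proof}

\section{Group I}

Here some player X can update after her turn, and her opponent Y can update
before her turn. Delete every move $c\to d$ of X with $|d|>0$. Instead of such a
move, X can go on updating until she reaches some $d'$ with empty buffers. The
move $c\to d'$ remains, so Lemma~\ref{lem:prune} applies by (O1).

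\begin{thm}\label{thm:I}
For each variant in group I, the safety problem is \exptime-complete.
\end{thm}
\begin{proof}
In the pruned game, X always leaves the buffers empty and Y adds at most one
message. Every configuration reachable from $c_0$ thus has at most $|c_0|+1$
messages. Apply (O2) and Lemma~\ref{lem:hard}.
\end{proof}

\section{Group II}

Here both players update only before their turns. Delete every move $c\to d$ with
$|d|>\max\{1,|c|\}$. Such a move consists of updates followed by a write. The
player can instead perform the same updates, then empty all buffers, and then
execute the same write, reaching some $d'$ with $|d'|=1$. The move $c\to d'$
remains. The additional updates concern only older messages and so commute with
the write, which gives $d\step{\up^*}d'$. Again Lemma~\ref{lem:prune} applies
by (O1).

\begin{thm}\label{thm:II}
For the variant in group II, the safety problem is \exptime-complete.
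\end{thm}
\begin{proof}
In the pruned game, every configuration reachable from $c_0$ has at most
$\max\{1,|c_0|\}$ messages. Apply (O2) and Lemma~\ref{lem:hard}.
\end{proof}

\section{Group III}\label{sec:III}

We use only two properties of the seven variants in this group.
\begin{itemize}
\item[(P1)] At least one player can update.
\item[(P2)] If a player can update before her turn, then her opponent cannot
  update at all.
\end{itemize}
Fix such a variant and a queue machine. We build a program with two processes.
The buffer of the \emph{writer} holds the queue, with the letters addressed
alternately to $x_0$ and $x_1$. The \emph{reader} takes one letter from the
memory, applies $\delta$, and requests the next two letters from the writer
through a variable $y$. The domain is the disjoint union of $M$, $\{\bot\}$ and
$\{0,1\}\times M\times M$.

\paragraph{The writer.}
For all $i\in\{0,1\}$ and $a,b\in M$, it has the path
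\[
  w_i\step{\rd(y,\tuple{i,a,b})}\bullet\step{\wrt(x_0,a)}\bullet
     \step{\wrt(x_1,b)}w_{1-i}.
\]

\paragraph{The reader.}
It has two sinks $\win_A$ and $\win_B$. For all $i\in\{0,1\}$ and
$s\in S\setminus\{s_F\}$, it has a path of eight $\nop$ transitions from a state
$r_{i,s}$ to a state $t_{i,s}$. For each $m\in M$, with $\delta(s,m)=(s',a,b)$,
this path continues as
\[
  t_{i,s}\step{\arw(x_i,m,\bot)}\bullet
         \step{\arw(y,d,\tuple{1-i,a,b})}r_{1-i,s'}.
\]
The last arrow stands for one transition for each $d\in\Dom$. Both $r_{0,s_F}$
and $r_{1,s_F}$ denote $\win_B$. We call all these transitions \emph{regular},
and we say that the first $\arw$ \emph{resets} $x_i$. The states on these paths,
other than the endpoints $r_{1-i,s'}$, form the \emph{block} $(i,s)$.

The variant enters the construction only through the set
\[
  E:=\{\win_X\mid \text{the opponent of player X can update}\}.
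\]
For each $e\in E$ and each block $(i,s)$, add two kinds of \emph{error}
transitions:
\begin{align*}
  \text{a \emph{timeout}}\quad & t_{i,s}\step{\rd(x_i,\bot)}e,\\
  \text{the \emph{alarms}}\quad & q\step{\rd(x_{1-i},m)}e
     \qquad\text{for all $q$ in the block and all $m\in M$.}
\end{align*}
Finally, give every state of the reader an \emph{idle} $\nop$ loop. This rules
out deadlocks. The only final state is $\win_B$, so a play in which the reader
enters $\win_X$ is won by X.

Initially the processes are in $w_0$ and $r_{0,s_0}$, the buffers are empty,
$x_0=x_1=\bot$ and $y=\tuple{0,z_0,z_1}$. Either player may start.

\paragraph{The strategy.}
Let H be player B if the queue machine halts, and player A otherwise. Let O be
her opponent. We show that H wins.

The play starts in round $0$, and a new round begins whenever the reader passes
to another block. A move is counted in the round in which its instruction starts.
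Let $u$ be the number of updates of the writer's buffer so far. In round $n$, we
speak of an \emph{overrun} if $u\ge n+2$. Player H plays round $n$ as follows.
\begin{itemize}
\item[(S1)] If her move begins with an overrun, she takes an alarm into $\win_H$.
\item[(S2)] Otherwise she advances the writer, if it has an enabled transition.
  If it has none, she takes the enabled regular transition of the reader or,
  failing that, the timeout into $\win_H$.
\item[(S3)] If she can update, and $u=n$ at her fourth move of the round, then
  she updates one message in that move, before or after her instruction as the
  variant permits. She makes no other updates.
\end{itemize}
Write $\mu_k:=\tuple{x_{k\bmod 2},z_k}$ and $i:=n\bmod 2$. The invariant $I(n)$,
for the beginning of round $n$, has two parts.
\begin{itemize}
\item[(a)] The reader is in $r_{i,s_n}$, the writer is in $w_i$, and
  $y=\tuple{i,z_{2n},z_{2n+1}}$. The writer has issued exactly
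  $\mu_0,\dots,\mu_{2n-1}$, in this order.
\item[(b)] For every $k<n$, the reset in round $k$ took place when $u=k+1$.
\end{itemize}

\begin{clm}\label{clm:round}
Suppose that $I(n)$ holds and $s_n\ne s_F$. Then H can follow her strategy in
round $n$, and after finitely many moves either the reader enters $\win_H$ or
$I(n+1)$ holds.
\end{clm}
\begin{proof}
\emph{Memory.}
The reader's buffer is always empty. Since $y$ does not change before the round
ends, the writer has exactly three steps available, and they issue $\mu_{2n}$ and
$\mu_{2n+1}$. By (b), we have $u\ge n$, and the earlier resets erased exactly
$\mu_0,\dots,\mu_{n-1}$. The next two messages are $\mu_n$ on $x_i$ and
$\mu_{n+1}$ on $x_{1-i}$. Thus, throughout the round,
\begin{equation}\label{eq:alarm}
  x_{1-i}\in M\iff u\ge n+2.
\end{equation}
Moreover, until $x_i$ is reset,
\begin{equation}\label{eq:data}
  x_i=\bot\ \text{ if }u=n,\qquad
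  x_i=z_n\ \text{ if }u=n+1,\qquad
  x_i\in M\ \text{ if }u\ge n+2.
\end{equation}

\emph{Alarms lead only to $\win_H$.}
By \eqref{eq:alarm}, alarms are enabled exactly during an overrun. Player H never
causes an overrun. So if one occurs, then O can update, $\win_H\in E$, and H can
follow (S1). Consequently, no move of O begins with an overrun. If O takes an
alarm, she must therefore have updated before her instruction in the same move.
By (P2), H then cannot update, and $E=\{\win_H\}$.

\emph{Timeouts lead only to $\win_H$.}
The reader needs at least eight moves to reach $t_{i,s_n}$, and H makes four of
the first eight moves of the round. By (S2), the writer has completed its three
steps by the end of H's third move. In particular, $\mu_n$ has been issued by
then. If H can update, (S3) gives $u\ge n+1$ by the end of the eighth move, and
by \eqref{eq:data} the timeout is never enabled. If H cannot update, then
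$E=\{\win_H\}$ by (P1). Either way, H can follow (S2), because the reader lacks
an enabled regular transition only at $t_{i,s_n}$ with $x_i=\bot$.

\emph{Otherwise the round is simulated correctly.}
Suppose that no error transition is taken. Player H never idles and the writer
has only three steps, so the reader gets through its block. When it resets $x_i$,
we have $u\ge n+1$ by \eqref{eq:data}. There is no overrun at that moment.
Otherwise the move would be O's, it would leave the reader in the block, and H
would take an alarm next. Hence $u=n+1$, and the letter taken is $z_n$. The
second $\arw$ therefore sets $y$ to $\tuple{1-i,z_{2n+2},z_{2n+3}}$ and leads to
$r_{1-i,s_{n+1}}$. The writer is already in $w_{1-i}$, so $I(n+1)$ holds.
\end{proof}

\begin{thm}\label{thm:III}
For each variant in group III, the safety problem is undecidable.
\end{thm}
\begin{proof}
Initially $I(0)$ holds. By Claim~\ref{clm:round}, the reader follows the run
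$s_0,s_1,\dots$ of the queue machine unless it enters $\win_H$, in which case H
wins. If the machine halts, following the run leads to $\win_B$, and H is
player~B. If it does not halt, following the run avoids $\win_B$ forever, and H
is player~A. Thus A wins exactly if the machine does not halt, which is
undecidable by Lemma~\ref{lem:queue}.
\end{proof}

\section{Group IV}

Here no message ever leaves a buffer. Call two configurations \emph{equivalent}
if they agree on the turn, the local states, the memory and, for each process and
each variable $x$, the value of the newest buffered message on $x$ or the absence
of such a message. This is slightly finer than the views of \cite{SS25}. The
extra information is needed because an $\arw$ on $x$ is visible only to processes
with no buffered message on $x$.

\begin{thm}\label{thm:IV}
For the variant in group IV, the safety problem is \exptime-complete.
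\end{thm}
\begin{proof}
In equivalent configurations, the same buffers are empty and each process reads
the same values. So the same transitions are enabled, and executing the same one
in both yields equivalent configurations. Equivalence also preserves finality. By
induction on $k$, a configuration lies in $W_k$ exactly if its class lies in the
set $W_k$ of the quotient game. That game has at most
$2\prod_\iota|Q^\iota|\cdot|\Dom|^{|\Vars|}\cdot(|\Dom|+1)^{|\ids||\Vars|}$
configurations, so it can be built and solved in exponential time. Hardness is
Lemma~\ref{lem:hard}.
\end{proof}

Theorems~\ref{thm:I}, \ref{thm:II}, \ref{thm:III} and~\ref{thm:IV} together prove
Theorem~\ref{thm:main}.

\section{Conclusion and Future Work}

One question separates the variants in which updates occur: can some player
update before her turn while her opponent can also update? If so, the buffers can
be bounded without changing the winner. If not, a player who updates too much
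cannot profit from the resulting alarm, and the alternation of turns supplies the
synchronisation that a reliable queue needs. It would be interesting to know
whether the same pacing argument applies to games under other memory models.

\appendix
\section{Undecidability without atomic instructions}

This appendix is not needed for Theorem~\ref{thm:main}. The model of \cite{SS25}
includes $\arw$, but the reductions given there use fences instead. Ours can do
the same.

\begin{prop}
Theorem~\ref{thm:III} holds for programs with two processes and no $\arw$.
\end{prop}
\begin{proof}
Replace each path of two $\arw$ transitions by
\[
  t_{i,s}\step{\rd(x_i,m)}\bullet\step{\wrt(x_i,\bot)}\bullet
  \step{\wrt(y,\tuple{1-i,a,b})}\bullet\step{\nop}\bullet\step{\nop}
  f\step{\mf}g\step{\nop}r_{1-i,s'},
\]
and add $f\step{\nop}f'\step{\mf}g$ and the error transitions $f'\step{\nop}e$
for $e\in E$. The states $f,f',g$ are fresh for each path. All new states belong
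to the block and receive its alarms and idle loops. The \emph{reset} of $x_i$ is
now the update of $\tuple{x_i,\bot}$.

Player H keeps (S1) as her first priority and adds two rules. If she can update,
she also empties the reader's buffer in every move that is not an alarm. If the
reader is in $f$ or $f'$, she takes the fence when it is enabled, and otherwise
moves from $f$ to $f'$ or from $f'$ to $\win_H$. In $I(n)$, we now require that
the reader's buffer is empty, and we allow the writer to have already taken some
of its three steps for round $n$.

We check Claim~\ref{clm:round}. In round $n$, the reader's buffer is empty until
it reads $x_i$, and it never holds a message on $x_{1-i}$. The writer still
issues the $\mu_k$ in order, and it completes its steps for round $n$ before $y$
is written. So \eqref{eq:alarm}, \eqref{eq:data} and the arguments for alarms and
timeouts remain valid.

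The new error transitions lead only to $\win_H$. If H cannot update, this holds
because $E=\{\win_H\}$. If she can, she makes one of the two moves that follow
the write to $y$, so the reader's buffer is empty whenever a move begins in $f$
or $f'$. She then never enters $f'$ and leaves it at once, so O never begins a
move there.

If no error transition is taken, the reader completes the block, since H never
idles and the writer has at most six steps in the round. The read of $x_i$ and
the reset both precede the fence, so the moves containing them leave the reader
in the block, at the latest in $g$. As before, neither can happen during an
overrun. Both therefore happen when $u=n+1$, and the letter read is $z_n$. The
fence ensures that the reader's buffer is empty and that $y$ has its new value
when the round ends. This gives $I(n+1)$, and the proof of Theorem~\ref{thm:III}
applies unchanged.
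\end{proof}

\end{document}
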